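\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\title[A short proof of asymptotic orthogonality]{A short proof of asymptotic Schur orthogonality in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\boldsymbol{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\newcommand{\aless}{\lessapprox}
\newcommand{\agtr}{\gtrapprox}
\newcommand{\bG}{\partial\Gamma}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\ov}{\overline}
\newcommand{\tpi}{\widetilde{\pi}}
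\newcommand{\HH}{\mathcal{H}}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic Schur orthogonality relations of Boyer and Garncarek for boundary representations of Gromov hyperbolic groups, in their original generality. It rests on one elementary fact: the beginning and the end of a group element can be prescribed freely, and together they determine it up to boundedly many choices. The first half of this fact gives equidistribution, and the second gives the uniform bound on matrix coefficients. Neither the amenability of the boundary action nor property RD of the group is used.
\end{abstract}

\maketitle

\section{Introduction}

For an irreducible unitary representation $\pi$ of a finite group $\Gamma$, Schur's relations compute the inner product of two matrix coefficients:
\[
\frac{\dim\pi}{\abs{\Gamma}}\sum_{g\in\Gamma}\langle\pi(g)v_1,w_1\rangle\ov{\langle\pi(g)v_2,w_2\rangle}=\langle v_1,v_2\rangle\ov{\langle w_1,w_2\rangle}.
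\]
On an infinite group such a sum may diverge. Boyer and Garncarek \cite{BG} found a substitute for the boundary representations studied in \cite{BM,Ga}, in which one averages normalized coefficients over annuli of growing radius.

Let $\Gamma$ be a non-elementary hyperbolic group. Let $d$ be a left-invariant hyperbolic metric on $\Gamma$, quasi-isometric to a word metric, and let $\mu$ be its Patterson--Sullivan probability measure on the boundary $\bG$. The \emph{boundary representation} of $\Gamma$ on $\HH=L^2(\bG,\mu)$ is
\[
[\pi(g)v](\xi)=\Big(\frac{dg_*\mu}{d\mu}(\xi)\Big)^{1/2}v(g^{-1}\xi).
\]
Write $\abs{g}=d(1,g)$, $\oG=\Gamma\cup\bG$, and $A_{R,h}=\{g\in\Gamma: R-h\le\abs{g}\le R+h\}$. Our purpose is to give a simpler proof of the main result of \cite{BG}.

\begin{theorem*}[Boyer--Garncarek]
For every sufficiently large $h$ there are a constant $C$ and probability measures $\mu_R$ on $A_{R,h}$, with $\mu_R(g)\le C/\abs{A_{R,h}}$ for all $R$ and $g$, such that for all $f_1,f_2\in C(\oG)$ and $v_1,v_2,w_1,w_2\in\HH$
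\begin{multline*}
\lim_{R\to\infty}\sum_{g\in A_{R,h}}\frac{\mu_R(g)f_1(g)f_2(g^{-1})}{\langle\pi(g)\one,\one\rangle^2}\langle\pi(g)v_1,w_1\rangle\ov{\langle\pi(g)v_2,w_2\rangle}\\
=\langle f_2|_{\bG}v_1,v_2\rangle\ov{\langle w_1,f_1|_{\bG}w_2\rangle}.
\end{multline*}
\end{theorem*}

We also recover the more precise form \cite[Theorem 3.3]{BG}, which allows any suitably equidistributed family $\mu_R$.

We keep the outline of \cite{BG}: construct the measures, compute the limit on a dense subspace, and bound the averages uniformly. In \cite{BG} the last step is the hardest. A sharp annular form of property RD, in the tradition of \cite{Ha,Jo,dlH}, is first proved for the regular representation through four lemmas on products of annuli. It is then transferred to $\pi$ by Adams' theorem that the boundary action is amenable \cite{Ad} and Kuhn's theorem on weak containment \cite{Ku}. The first step has separate machinery: the covering of $\bG\times\bG$ by double shadows from \cite{Ga}, a retraction of $\oG$ onto $\bG$, and a comparison of two notions of equidistribution.

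Here both steps follow from Lemma~\ref{lem:shadow}. It says that the number of elements of length about $s+t$ which start by heading towards $\xi\in\bG$ for time $s$, and whose inverses head towards $\eta\in\bG$ for time $t$, lies between $1$ and a constant. The lower bound, with $s=t$, gives the measures $\mu_R$. The upper bound, with $s$ varying, gives the estimate for $\pi$ after one application of the Cauchy--Schwarz inequality. Beyond this we use only the basic properties of $\bG$ and $\mu$ listed in Sections~\ref{sec:boundary} and~\ref{sec:measure}. No result of \cite{BG} or \cite{Ga} is assumed.

Several ingredients have precedents. Sorting terms by the amount of cancellation is Haagerup's idea \cite{Ha}. Boyer \cite{Bo} proved the annular estimate directly on the boundary, for strongly hyperbolic metrics and also for non-unitary deformations of $\pi$, by a considerably longer discretization and counting argument. Closest to our Proposition~\ref{prop:RD} is the work of Boyer and Nguyen \cite{BN} on $\widetilde A_2$ buildings. They partition the boundary according to foldings, and control some of the pieces by a multiplicity bound for rectangles in the square of the boundary. Our argument is a coarse rank one counterpart of that step.

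Double shadows, the covering property for $s=t$, and its use to define weights are due to Garncarek \cite[Propositions 4.5 and 5.4]{Ga}; we replace his growth argument by compactness. Lemmas~\ref{lem:HC} and~\ref{lem:limit} are versions of \cite[Lemmas 5.1 and 5.3]{Ga}, and the proof of the latter parallels the treatment of lattices in \cite{BBP}. A different route to orthogonality relations is due to Kazhdan and Yom Din \cite{KYD}. Delord \cite{De} carried it out for balls in the free group with its standard metric.

\subsection{Organization}
Section~\ref{sec:setting} lists the background facts, and proves the lemma on double shadows and the annular estimate. Section~\ref{sec:main} constructs the measures $\mu_R$ and proves the theorem.

\section{The setting}\label{sec:setting}

\subsection{Conventions for estimates}
Constants may depend on $\Gamma$, $d$ and $\mu$. Any further dependence is shown by a subscript. We write $a\aless b$ for $a\le b+C$, and $a\prec b$ for $a\le Cb$, where $C>0$ is a constant. The two-sided versions are $a\approx b$ and $a\asymp b$. Inner products are linear in the first variable, and a function on $\oG$ is regarded as an element of $\HH$ by restriction.

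\subsection{Hyperbolicity and the Gromov boundary}\label{sec:boundary}
Balls in $(\Gamma,d)$ are finite, and $d(x,y)=\abs{x^{-1}y}$. Hyperbolicity of $d$ is the four-point inequality
\begin{equation}\label{eq:four}
d(x,y)+d(z,u)\aless\max\{d(x,z)+d(y,u),\ d(x,u)+d(y,z)\}.
\end{equation}
The space $\oG$ is compact and metrizable, the points of $\Gamma$ are isolated in it, and $\Gamma$ acts on it by homeomorphisms. The Gromov product
\[
\gp{x}{y}=\tfrac12\big(\abs{x}+\abs{y}-d(x,y)\big)
\]
is extended to $\oG\times\oG$ as the lower limit over pairs in $\Gamma\times\Gamma$. This extension is lower semicontinuous, hence Borel, and it differs from the other customary ones by a bounded amount. We use the following standard facts.

\begin{enumerate}[(G1)]
\item For $x,y,z\in\oG$ we have $\gp{x}{y}\agtr\min\{\gp{x}{z},\gp{z}{y}\}$.
\item For $g\in\Gamma$ and $x\in\oG$ we have $0\le\gp{g}{x}\le\abs{g}$ and $\gp{g}{x}+\gp{g^{-1}}{g^{-1}x}\approx\abs{g}$.
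\item If $x_n\to x$ in $\oG$ and $\gp{x_n}{y_n}\to\infty$, then $x\in\bG$ and $y_n\to x$.
\item For $\xi\in\bG$ and $t\ge0$ there is $\xi_t\in\Gamma$ with $\abs{\xi_t}\approx t\approx\gp{\xi_t}{\xi}$.
\item The boundary is infinite, and none of its points is fixed by all of $\Gamma$.
\end{enumerate}

For (G1)--(G3) see \cite[III.H.3]{BH}; the second part of (G2) is an exact identity when $x\in\Gamma$. In (G4) one takes the point at time $t$ on a roughly geodesic ray from $1$ to $\xi$, which exists by \cite[Appendix A]{BHM} and \cite[Proposition 5.2]{BS}. Property (G5) holds because $\Gamma$ is non-elementary \cite{KB}.

\subsection{The Patterson--Sullivan measure}\label{sec:measure}
The measure $\mu$ is the normalized Hausdorff measure of a visual metric on $\bG$. By \cite{Co} and \cite[Theorem 2.3]{BHM}, the group has purely exponential growth, and $\mu$ is Ahlfors regular and quasiconformal. Explicitly, there is $\omega>1$ such that
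\begin{enumerate}[(M1)]
\item $\abs{\{g\in\Gamma:\abs{g}\le R\}}\asymp\omega^R$ for $R\ge0$;
\item $\mu\{\eta:\gp{\xi}{\eta}\ge t\}\asymp\omega^{-t}$ for $\xi\in\bG$ and $t\ge0$;
\item $(dg_*\mu/d\mu)(\xi)\asymp\omega^{2\gp{g}{\xi}-\abs{g}}$ for $g\in\Gamma$ and almost every $\xi$.
\end{enumerate}
The upper bound in (M2) is trivially true for $t<0$ as well.

Let $\Xi(g)=\langle\pi(g)\one,\one\rangle$ be the Harish-Chandra function, and put $\tpi(g)=\pi(g)/\Xi(g)$. Then $\tpi(g)\one$ is a probability density, and $\tpi(g)^*=\tpi(g^{-1})$.

\begin{lemma}\label{lem:HC}
For $g\in\Gamma$ we have $\Xi(g)\succ(1+\abs{g})\,\omega^{-\abs{g}/2}$.
\end{lemma}

\begin{proof}
Fix two distinct boundary points, independent of $g$. By (G1), one of them, say $\zeta$, has $\gp{g^{-1}}{\zeta}\approx0$. By (G2), the point $\hat g=g\zeta$ has $\gp{g}{\hat g}\approx\abs{g}$, so $\gp{g}{\xi}\agtr\min\{\abs{g},\gp{\hat g}{\xi}\}$ for all $\xi\in\bG$. Now (M3) and (M2) give
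\begin{align*}
\omega^{\abs{g}/2}\,\Xi(g)&\succ\int\omega^{\min\{\abs{g},\gp{\hat g}{\xi}\}}\,d\mu(\xi)\\
&=1+\log\omega\int_0^{\abs{g}}\omega^t\,\mu\{\xi:\gp{\hat g}{\xi}\ge t\}\,dt\asymp1+\abs{g}.\qedhere
\end{align*}
\end{proof}

\subsection{Double shadows}
For $\xi,\eta\in\bG$ and $r,s,t\ge0$, let $N_r(\xi,\eta;s,t)$ be the set of all $g\in\Gamma$ such that
\[
g\in A_{s+t,r},\qquad\gp{g}{\xi}\ge s-r,\qquad\gp{g^{-1}}{\eta}\ge t-r.
\]
The last two conditions say that $(\xi,\eta)$ lies in the product of a shadow of $g$ and a shadow of $g^{-1}$. In a free group with its standard metric, and for integer $s,t$ and $r=0$, they prescribe the first $s$ and the last $t$ letters of $g$.

\begin{lemma}\label{lem:shadow}
The following hold uniformly in $\xi,\eta\in\bG$ and $s,t\ge0$.
\begin{enumerate}
\item For every $r\ge0$ we have $\abs{N_r(\xi,\eta;s,t)}\prec_r1$.
\item There is a constant $r_0$ such that $N_{r_0}(\xi,\eta;s,t)$ is non-empty.
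\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\xi_s$ and $b=\eta_t$ be given by (G4).

(1) Take $g\in N_r(\xi,\eta;s,t)$. By (G1) we have $\gp{g}{a}\agtr_r s$ and $\gp{g^{-1}}{b}\agtr_r t$. Since $\abs{g}\approx_r s+t$, this gives $d(a,g)\aless_r t$ and $\abs{gb}=d(g^{-1},b)\aless_r s$. Apply \eqref{eq:four} to the points $a,gb,1,g$:
\[
\abs{a^{-1}gb}+\abs{g}\aless\max\{\abs{a}+\abs{b},\ d(a,g)+\abs{gb}\}\aless_r s+t.
\]
Thus $a^{-1}gb$ lies in a ball about $1$ whose radius depends only on $r$. This ball is finite, and $a^{-1}gb$ determines $g$.

(2) Fix a finite generating set $S$ containing $1$. We claim that $\min_{k\in S}\gp{x}{ky}$ is bounded on $\Gamma\times\Gamma$. Otherwise there are $x_n,y_n$ with $\gp{x_n}{ky_n}\to\infty$ for every $k\in S$, and we may assume that $x_n$ converges to some $\zeta\in\oG$. By (G3), $\zeta\in\bG$ and $ky_n\to\zeta$ for every $k\in S$. In particular $y_n\to\zeta$, so $k\zeta=\zeta$ for every $k\in S$, contrary to (G5).

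Choose $k\in S$ with $\gp{a^{-1}}{kb^{-1}}\approx0$, and put $g=akb^{-1}$. Then
\[
\abs{g}=d(a^{-1},kb^{-1})\approx s+t,\qquad d(a,g)=\abs{kb^{-1}}\approx t,\qquad d(g^{-1},b)=\abs{ak}\approx s.
\]
Hence $\gp{g}{a}\approx s$ and $\gp{g^{-1}}{b}\approx t$, and (G1) gives $\gp{g}{\xi}\agtr s$ and $\gp{g^{-1}}{\eta}\agtr t$.
\end{proof}

\subsection{Rapid decay on annuli}
The first part of the lemma yields the estimate for which \cite{BG} uses property RD and amenability.

\begin{proposition}\label{prop:RD}
For $R,h\ge0$ and $v,w\in\HH$,
\[
\Big(\sum_{g\in A_{R,h}}\abs{\langle\pi(g)v,w\rangle}^2\Big)^{1/2}\prec_h(1+R)\norm{v}\norm{w}.
\]
\end{proposition}

\begin{proof}
Put $L=R+h$. For $g\in A_{R,h}$ and integers $0\le n\le L$, the sets
\[
E_n(g)=\{\xi\in\bG: n\le\gp{g}{\xi}<n+1\}
\]
partition $\bG$. Hence $\langle\pi(g)v,w\rangle=\sum_nc_n(g)$, where $c_n(g)=\langle\pi(g)v,\one_{E_n(g)}w\rangle$. For any Borel set $E$ we have $\norm{\one_E\,\pi(g)v}=\norm{\one_{g^{-1}E}\,v}$, so by the Cauchy--Schwarz inequality
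\begin{equation}\label{eq:rect}
\abs{c_n(g)}^2\le\iint_{E_n(g)\times g^{-1}E_n(g)}\abs{w(\xi)}^2\abs{v(\eta)}^2\,d\mu(\xi)\,d\mu(\eta).
\end{equation}
If $(\xi,\eta)$ belongs to this rectangle, then $\gp{g}{\xi}\ge n$, and by (G2)
\[
\gp{g^{-1}}{\eta}\approx\abs{g}-\gp{g}{g\eta}\approx_h L-n.
\]
Thus $g\in N_r(\xi,\eta;n,L-n)$ for some $r$ depending only on $h$. By Lemma~\ref{lem:shadow}(1), for fixed $n$ each pair $(\xi,\eta)$ lies in boundedly many of the rectangles. Summing \eqref{eq:rect} over $g\in A_{R,h}$ therefore gives
\[
\norm{c_n}_{\ell^2(A_{R,h})}\prec_h\norm{v}\norm{w}.
\]
There are at most $L+1$ values of $n$, and the triangle inequality in $\ell^2(A_{R,h})$ finishes the proof.
\end{proof}

\section{Equidistribution and orthogonality}\label{sec:main}

\subsection{Equidistribution}
The second part of Lemma~\ref{lem:shadow} lets us convert a random pair of boundary points into a random element of the annulus.

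\begin{proposition}\label{prop:equi}
For every $h\ge r_0$ there are probability measures $\mu_R$ on $\Gamma$, for $R\ge0$, such that
\begin{enumerate}
\item $\mu_R$ is supported in $A_{R,h}$;
\item $\mu_R(g)\prec\omega^{-R}$ for all $g$;
\item for every $F\in C(\oG\times\oG)$,
\[
\lim_{R\to\infty}\sum_g\mu_R(g)F(g,g^{-1})=\iint F\,d\mu\,d\mu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate $\Gamma$, and let $G_R(\xi,\eta)$ be the first element of $N_{r_0}(\xi,\eta;R/2,R/2)$. This defines a Borel map $G_R\colon\bG\times\bG\to A_{R,r_0}$. Let $\mu_R$ be the image of $\mu\otimes\mu$ under $G_R$, so that (1) holds.

The fibre of $G_R$ over $g$ is contained in $\Sigma(g)\times\Sigma(g^{-1})$, where
\[
\Sigma(x)=\{\xi\in\bG:\gp{x}{\xi}\ge R/2-r_0\}.
\]
By (G1), any two points of $\Sigma(x)$ have Gromov product $\agtr R/2$. Hence $\mu(\Sigma(x))\prec\omega^{-R/2}$ by (M2), which gives (2).

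Finally, the sum in (3) equals $\iint F(G_R,G_R^{-1})\,d\mu\,d\mu$, where the inverse is taken in $\Gamma$. By (G3), $G_R(\xi,\eta)\to\xi$ and $G_R(\xi,\eta)^{-1}\to\eta$ for all $\xi,\eta$. So (3) follows by dominated convergence.
\end{proof}

\subsection{The orthogonality relations}
We can now state the precise form of the theorem.

\begin{theorem}\label{thm:main}
Let $\mu_R$ be any family of probability measures on $\Gamma$ satisfying conditions (1)--(3) of Proposition~\ref{prop:equi} for some $h\ge0$. Then for all $f_1,f_2\in C(\oG)$ and $v_1,v_2,w_1,w_2\in\HH$, the averages
\[
\Phi_R=\sum_g\mu_R(g)f_1(g)f_2(g^{-1})\langle\tpi(g)v_1,w_1\rangle\ov{\langle\tpi(g)v_2,w_2\rangle}
\]
converge to $\langle f_2v_1,v_2\rangle\ov{\langle w_1,f_1w_2\rangle}$ as $R\to\infty$.
\end{theorem}

By (M1) we have $\abs{A_{R,h}}\prec_h\omega^R$, so condition (2) implies $\mu_R(g)\prec_h1/\abs{A_{R,h}}$. Proposition~\ref{prop:equi} and Theorem~\ref{thm:main} therefore give the theorem of the Introduction, for every $h\ge r_0$.

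It remains to describe the coefficients of continuous functions at infinity.

\begin{lemma}\label{lem:limit}
If $v,w\in C(\oG)$, then $\langle\tpi(g)v,w\rangle-v(g^{-1})\ov{w(g)}\to0$ as $\abs{g}\to\infty$.
\end{lemma}

\begin{proof}
Put $\varepsilon_w(g)=\langle\tpi(g)\one,\abs{w-w(g)}\rangle$. The difference in question equals
\[
\langle\tpi(g)v,\,w-w(g)\rangle+\ov{w(g)}\,\langle v-v(g^{-1}),\,\tpi(g^{-1})\one\rangle,
\]
so its modulus is at most $\norm{v}_\infty\varepsilon_w(g)+\norm{w}_\infty\varepsilon_v(g^{-1})$. It suffices to show that $\varepsilon_w(g)\to0$ for every $w\in C(\oG)$.

By (M3) and Lemma~\ref{lem:HC}, the probability density $\tpi(g)\one$ is $\prec\omega^T/(1+\abs{g})$ almost everywhere on the set where $\gp{g}{\xi}<T$. Hence, for every $T>0$,
\[
\varepsilon_w(g)\prec\frac{\omega^T\norm{w}_\infty}{1+\abs{g}}+\sup\big\{\abs{w(x)-w(y)}:x,y\in\oG,\ \gp{x}{y}\ge T\big\}.
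\]
The supremum tends to $0$ as $T\to\infty$, by (G3) and compactness of $\oG$. Let first $\abs{g}\to\infty$, and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $v_i,w_i\in C(\oG)$, and define
\[
F(x,y)=(f_1\ov{w_1}w_2)(x)\,(f_2v_1\ov{v_2})(y).
\]
By Lemma~\ref{lem:limit} and condition (1), we have $\Phi_R-\sum_g\mu_R(g)F(g,g^{-1})\to0$. By condition (3), $\Phi_R$ then converges to
\[
\iint F\,d\mu\,d\mu=\langle f_2v_1,v_2\rangle\ov{\langle w_1,f_1w_2\rangle}.
\]

Next, condition (2) and Lemma~\ref{lem:HC} give $\mu_R(g)/\Xi(g)^2\prec_h(1+R)^{-2}$ for $g\in A_{R,h}$. By Proposition~\ref{prop:RD},
\begin{equation}\label{eq:bound}
\sum_g\mu_R(g)\abs{\langle\tpi(g)v,w\rangle}^2\prec_h\norm{v}^2\norm{w}^2\qquad(v,w\in\HH).
\end{equation}
The Cauchy--Schwarz inequality now yields, uniformly in $R$,
\[
\abs{\Phi_R}\prec_h\norm{f_1}_\infty\norm{f_2}_\infty\norm{v_1}\norm{v_2}\norm{w_1}\norm{w_2},
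\]
and the claimed limit obeys the same bound. Both are linear or antilinear in each of the four vectors. By Tietze's theorem, restrictions of functions in $C(\oG)$ exhaust $C(\bG)$, which is dense in $\HH$. So the convergence extends to all vectors.
\end{proof}

\begin{remark}
For the measures constructed in Proposition~\ref{prop:equi}, the coefficients themselves converge. Namely, for all $v,w\in\HH$,
\[
\langle\tpi(G_R(\xi,\eta))v,w\rangle\longrightarrow\ov{w(\xi)}\,v(\eta)\qquad\text{in the norm of }L^2(\mu\otimes\mu).
\]
For $v,w\in C(\oG)$ this follows from Lemma~\ref{lem:limit} by dominated convergence, and \eqref{eq:bound} extends it to $\HH$. The orthogonality relations thus express the continuity of the inner product of $L^2(\mu\otimes\mu)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} S. Adams, \emph{Boundary amenability for word hyperbolic groups and an application to smooth dynamics of simple groups}, Topology \textbf{33} (1994), 765--783.

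\bibitem{BM} U. Bader and R. Muchnik, \emph{Boundary unitary representations---irreducibility and rigidity}, J. Mod. Dyn. \textbf{5} (2011), 49--69.

\bibitem{BBP} A. Bendikov, A. Boyer and Ch. Pittet, \emph{Asymptotic Schur orthogonality for lattices}, arXiv:2610.04330.

\bibitem{BHM} S. Blach\`ere, P. Ha\"{\i}ssinsky and P. Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 683--721.

\bibitem{BS} M. Bonk and O. Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem{Bo} A. Boyer, \emph{Spherical functions and rapid decay for hyperbolic groups}, arXiv:1812.10753.

\bibitem{BG} A. Boyer and {\L}. Garncarek, \emph{Asymptotic Schur orthogonality in hyperbolic groups with application to monotony}, Trans. Amer. Math. Soc. \textbf{371} (2019), 6815--6841. Our references are to the 2016 preprint, arXiv:1610.06429.

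\bibitem{BN} A. Boyer and T. Nguyen, \emph{Property RD for $\widetilde A_2$ groups and boundary representations}, arXiv:2610.26506.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{Co} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159} (1993), 241--270.

\bibitem{De} G. Delord, \emph{Schur's orthogonality relations for the free group}, arXiv:2501.03924.

\bibitem{Ga} {\L}. Garncarek, \emph{Boundary representations of hyperbolic groups}, arXiv:1404.0903.

\bibitem{Ha} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{dlH} P. de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 771--774.

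\bibitem{Jo} P. Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras of groups}, Trans. Amer. Math. Soc. \textbf{317} (1990), 167--196.

\bibitem{KB} I. Kapovich and N. Benakli, \emph{Boundaries of hyperbolic groups}, Contemp. Math. \textbf{296} (2002), 39--93.

\bibitem{KYD} D. Kazhdan and A. Yom Din, \emph{On tempered representations}, arXiv:2111.11970.

\bibitem{Ku} M. G. Kuhn, \emph{Amenable actions and weak containment of certain representations of discrete groups}, Proc. Amer. Math. Soc. \textbf{122} (1994), 751--757.

\end{thebibliography}

\end{document}
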